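# Satisfiability Checking for μ-Calculi with Global Cardinality Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global cardinality constraints compare the numbers of states of a model that satisfy given formulas. They are well understood in modal and description logics without fixpoints, but for the μ-calculus, decidability has been known only over tree-like structures. We show that satisfiability of the μ-calculus with global Presburger constraints is NExpTime-complete, both over arbitrary and over finite Kripke structures. Numbers are coded in binary, constraints may occur inside fixpoints, nominals are available, and each program may be equipped either with a converse or with Presburger constraints on successors. We also show that finitely satisfiable formulas have models of exponential size in the absence of converse, and of doubly exponential size in general, and that spectra are effectively semilinear. Finally, a single comparison between a successor count and a global count makes the logic undecidable, in contrast to the fixpoint-free case.

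## 1 Introduction

The modal μ-calculus [17] expresses recursive properties of transition systems, but it cannot count. There are two ways to add counting. *Local* constraints speak about the successors of a state, as in "most successors are safe". *Global* constraints speak about the whole model, as in "at least 90% of all states are safe". With fixpoints, the counted property may itself be recursive, for instance "all runs from here terminate".

Local counting combines well with fixpoints. The graded μ-calculus is in ExpTime [19], and so is its extension with monotone Presburger modalities [15]. Among the three features converse, graded modalities and nominals, any two can be added to the μ-calculus within ExpTime [7, 22], while all three together lead to undecidability [8].

Global counting has mostly been studied without fixpoints. Reasoning is NExpTime-complete for bounds on the cardinalities of concepts [24], for Presburger constraints on them [3], and for the description logic $\mathcal{ALCSCC}^{++}$, which mixes such constraints with local ones [1, 2]; see [5] for recent work on two-variable logic. The results that do cover fixpoints restrict the shape of models. Bárcenas and Lavalle [4] treat numerical bounds over trees. The closest work is that of Herrmann, Peth and Rudolph [16], who decide the μ-calculus with converse, graded modalities, nominals and global Presburger constraints over *tame*, essentially forest-shaped, structures. This is a real restriction, since a bound on the number of states can force a large torus. To our knowledge, decidability over unrestricted structures has remained open, even for the basic μ-calculus with global Presburger constraints.

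We settle this problem and determine its complexity. Satisfiability and finite satisfiability are NExpTime-complete (Theorem 15), so fixpoints add nothing to the cost of global counting. The result covers two of the three maximal decidable calculi of [7], the hybrid graded and the full hybrid μ-calculus, as well as their combination on disjoint sets of programs. The third calculus, which has converse and counting on the same program, becomes undecidable by [8], because global constraints define nominals. We also show that local and global counts must be kept apart: $\mathcal{ALCSCC}^{++}$ with least fixpoints is undecidable (Theorem 22).

The proof divides the states into three classes. The *kernel* consists of those whose number is bounded by the constraints. It can be exponentially large, so treating its elements as nominals would cost a further exponential. Instead, we give every state a short vector of ranks that certifies, edge by edge, all fixpoint computations that return to the kernel infinitely often. The second class has to be finite but may be arbitrarily large, and the third is infinite. These two are handled together by a tree automaton with polynomially many states.

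Several ingredients are taken from earlier work. Our ranks are a variant of the signatures of Streett and Emerson [23]. Modal steps are checked on one-step models, as in Hausmann and Schröder [15], which we keep small by sparse integer solutions [10, 18]. For the second class we adapt Bojańczyk's method [6] of bounding ranks in a regular tree and then folding the tree. Models in which only some predicates must be finite were studied, without fixpoints, in [13].

Section 2 defines the logic, and Section 3 describes its models in terms of traces. Section 4 presents the algorithm, whose correctness is proved in Section 5. Section 6 contains the undecidability result.

## 2 The μ-Calculus with Cardinality Constraints

We count in $\mathbb N_\infty=\mathbb N\cup\{\infty\}$, giving every infinite set the size $\infty$.

**Definition 1 (Constraints).** Let $Y$ be a finite set of letters. A *term* has the form $\#\beta$, where $\beta$ is a propositional formula over $Y$. A *constraint* over $Y$ is a Boolean combination of atoms $s\le s'$ and $s\equiv_m s'$. Here $s,s'$ are sums $a_0+a_1\#\beta_1+\dots+a_k\#\beta_k$, with $a_0\ge0$ and $a_1,\dots,a_k,m\ge1$ written in binary. Constraints are evaluated on vectors $v:\mathcal P(Y)\to\mathbb N_\infty$ by putting $\#\beta=\sum_{e\models\beta}v(e)$. A congruence is false if one of its sides is infinite.

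We fix disjoint finite sets $C$ of *counting programs* and $R$ of *reversible programs*. Each $a\in R$ has a converse $\bar a\in R\setminus\{a\}$, with $\bar{\bar a}=a$.

**Definition 2 (Syntax and semantics).** Formulas are given by
$$\phi::=\top\mid\bot\mid p\mid\neg p\mid\phi\wedge\phi\mid\phi\vee\phi\mid X\mid\mu X.\phi\mid\nu X.\phi\mid\langle a\rangle\phi\mid[a]\phi\mid \mathsf L_\theta(\phi_1,\dots,\phi_k)\mid\mathsf G_\theta(\phi_1,\dots,\phi_k),$$
where $a\in R$. In a *local modality* $\mathsf L_\theta$, the constraint $\theta$ is over $C\cup\{z_1,\dots,z_k\}$. In a *global modality* $\mathsf G_\theta$, it is over $\{z_1,\dots,z_k\}$.

Formulas are interpreted in Kripke structures with a nonempty state set $W$ and a relation $\to_r$ for each program $r$, where $\to_{\bar a}$ is the converse of $\to_a$. We call $y$ a *successor* of $x$ if $x\to_r y$ for some $r\in C$. Sets $S_1,\dots,S_k\subseteq W$ determine two vectors:

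- the *local census* at $x$ counts, for each $e$, the successors $y$ of $x$ with $e=\{r\in C\mid x\to_r y\}\cup\{z_i\mid y\in S_i\}$;
- the *global census* counts, for each $e$, the states $y$ with $e=\{z_i\mid y\in S_i\}$.

A state $x$ satisfies $\mathsf L_\theta(\phi_1,\dots,\phi_k)$ if there are sets $S_i\subseteq[\![\phi_i]\!]$ whose local census at $x$ satisfies $\theta$. The clause for $\mathsf G_\theta$ is the same with the global census. The remaining clauses are standard.

Quantifying over subsets makes all modalities monotone, so fixpoints exist. We assume that each variable is bound by exactly one subformula. Formulas are represented as dags, with shared subformulas counted once.

**Example 3.** Write $|\phi|$ for the number of states satisfying $\phi$.

1. The inequality $c+\sum a_i|\phi_i|\ge c'+\sum b_j|\neg\psi_j|$ is a global modality applied to the $\phi_i$ and $\psi_j$, since the largest choice of subsets is the best one. The same holds for strict inequalities, so these formulas are closed under negation. For a closed formula $\phi$, we can pass both $\phi$ and its negation as arguments $z,z'$ and require $\#(\neg z\wedge\neg z')\le0$. This forces the first set to be exactly $[\![\phi]\!]$, so arbitrary constraints on closed formulas are available. The same remarks apply to local constraints. Thus the usual syntax with negation and positively occurring variables translates into ours in polynomial time.
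2. The universal modality is $\mathsf A\phi=\mathsf G_{\#\neg z_1\le0}(\phi)$. A nominal is an atom $p$ with $|p|=1$. The constraint $\neg(1+|\phi|\le|\phi|)$, written $\mathrm{Fin}(\phi)$, says that $[\![\phi]\!]$ is finite.
3. For a propositional formula $\beta$ over $C$, we have the box $\Box_\beta\phi=\mathsf L_{\#(\beta\wedge\neg z_1)\le0}(\phi)$, and similarly diamonds and graded modalities. The formula $10\,|\mu X.\Box_rX|\ge9\,|\top|$ says, in a finite model, that at least 90% of the states have no infinite $r$-run.
4. Constraints may occur in a recursion. The formula $\mu X.\,p\vee\Box_rX\vee(q\wedge 2|X|>|\top|)$ describes a cascade that $q$-states join once it has reached a majority.
5. The formula $\mathsf A\,\mu Y.[\bar a]Y\wedge\mathsf A\langle a\rangle\langle a\rangle p$ is satisfiable, but not together with $\mathrm{Fin}(p)$. Indeed, it yields an infinite $a$-path that visits $p$ infinitely often and repeats no state.

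From now on we fix a closed formula $\chi$ of size $n$, including the constraints and the sets $C,R$ in the size. *Polynomial* means bounded by a fixed polynomial in $n$, and *exponential* means bounded by $2^{n^{O(1)}}$.

## 3 Traces and Rankings

Let $Q$ be the set of subformulas of $\chi$. We assign priorities $\Omega(q)\le2n$ to the elements of $Q$. Variables get odd priorities if bound by $\mu$ and even ones if bound by $\nu$, with larger priorities for outer binders. All other formulas get priority $0$.

If $q$ is a local or global modality with arguments $q_1,\dots,q_k$, we rename each letter $z_i$ of its constraint to a *slot* $(q,i)$ and call the result $\theta_q$. Let $Y_L$ consist of $C$ and the slots of local modalities, and let $Y_G$ consist of the slots of global modalities.

We use the standard evaluation game on pairs $(x,q)$. At a local modality $q$, Eloise chooses sets $S_i$ whose local census satisfies the constraint, and Abelard moves to some $(y,q_i)$ with $y\in S_i$. From $(x,g)$ with $g$ a global modality, play moves to a position $g$ of priority $0$ that does not depend on $x$, called a *hub*. It continues from there in the same way with the global census. A player who cannot move loses, and Eloise wins an infinite play if the largest priority seen infinitely often is even. As for all monotone modalities, she wins $(x,\chi)$ iff $x\models\chi$, and she has one positional strategy that wins on her entire winning region [9, 12].

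The next definition records such a strategy. It is relative to a set $\Gamma\subseteq Q$ of global modalities, and we put $\theta_\Gamma=\bigwedge_{g\in\Gamma}\theta_g$.

**Definition 4 (Γ-graphs).** A *profile* consists of

- a set $H\subseteq Q$ of *active* formulas that contains neither $\bot$ nor a pair $p,\neg p$;
- a choice of a disjunct for each active disjunction;
- a *type* $t\subseteq Y_G$.

A *Γ-graph* is a directed multigraph whose nodes carry profiles. Each edge is labelled either by a diamond $\langle a\rangle q\in Q$ or by a subset of $Y_L$ that meets $C$; in the second case it is a *counting edge*. The *positions* are the hubs $g\in\Gamma$ and the pairs $(x,q)$ with $q$ active at $x$. The following are *steps* whenever their source is a position.

- **(S1)** $(x,q)\to(x,q')$, where $q'$ is a conjunct of $q$, the chosen disjunct of $q$, the body of the fixpoint $q$, or the body of the binder of the variable $q$.
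- **(S2)** $(x,g)\to g$ for global modalities $g$, and $g\to(x,g_i)$ if $(g,i)$ is in the type of $x$.
- **(S3)** $(x,q)\to(y,q_i)$, for a counting edge from $x$ to $y$ whose label contains $(q,i)$.
- **(S4)** $(x,\langle a\rangle q)\to(y,q)$, $\ (x,[a]q')\to(y,q')$ and $(y,[\bar a]q')\to(x,q')$, for an edge from $x$ to $y$ labelled $\langle a\rangle q$.

The graph is *coherent* if the following hold.

- **(C1)** Every step ends in a position.
- **(C2)** Every diamond active at $x$ labels an edge leaving $x$.
- **(C3)** For every local modality $q$ active at $x$, the vector counting the counting edges leaving $x$ by label satisfies $\theta_q$.

A *trace* is an infinite path of steps. It is *good* if the largest priority occurring infinitely often is even, and the graph is *good* if all its traces are. The graph is *simple* if for all $x,y$ there is at most one counting edge from $x$ to $y$. Its *census* counts the nodes by type.

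A *witness* is a simple, coherent and good Γ-graph in which $\chi$ is active at some node.

**Lemma 5.** *The formula $\chi$ has a model with state set $W$ iff, for some $\Gamma$, there is a witness with node set $W$ whose census satisfies $\theta_\Gamma$.*

*Proof.* Given a model, fix a positional winning strategy. Let $q$ be active at $x$ if Eloise wins $(x,q)$, and let $\Gamma$ consist of the hubs that she wins. Read off the disjuncts and types from her moves. For each diamond active at $x$, draw an edge to the state she chooses. For each successor $y$ of $x$, draw one counting edge. Its label contains the counting programs leading to $y$ and the slots $(q,i)$ for which $q$ is active at $x$ and her move at $(x,q)$ puts $y$ into $S_i$. Steps then follow the strategy, so they stay in the winning region and all traces are good. Conditions (C2), (C3) and $\theta_\Gamma$ hold because her moves are legal.

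Conversely, given a witness, let $p$ hold where it is active. Put $x\to_r y$ for $r\in C$ if $r$ occurs in the label of a counting edge from $x$ to $y$. Put $x\to_a y$ for $a\in R$ if there is an edge from $x$ to $y$ labelled by an $a$-diamond, or from $y$ to $x$ labelled by an $\bar a$-diamond. Eloise plays the recorded disjuncts, the edges given by (C2), and the sets described by the slots. These moves are legal by simplicity, (C3) and $\theta_\Gamma$. Every resulting play follows steps, so she wins from every position. ∎

A *homomorphism* of Γ-graphs preserves profiles and labelled edges. It maps steps to steps, so (C1) and goodness pass from its codomain to its domain.

We next show how to certify locally the traces that return to a given finite set.

**Definition 6 (Monitors and rankings).** Consider a set of steps and a set $Z$ of positions. The *$Z$-monitor* has vertices $(w,j,b)$, where $j$ is an odd priority, $w$ is a position with $\Omega(w)\le j$, and $b\in\{0,1\}$. Each step $w\to w'$ with $\Omega(w),\Omega(w')\le j$ gives arcs $(w,j,b)\to(w',j,b')$, where
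$$b'=\begin{cases}1&\text{if }b=0\text{ and }\Omega(w)=j,\\0&\text{if }b=1\text{ and }w\in Z,\\ b&\text{otherwise.}\end{cases}$$
The arcs with $b=1$ and $b'=0$ are *marked*. A *$Z$-ranking with bound $N$* maps the vertices to $\{0,\dots,N\}$, does not increase along arcs, and decreases along marked arcs.

Such a ranking exists iff every finite path has at most $N$ marked arcs: assign to each vertex the largest number of marked arcs on a path starting there.

**Lemma 7.**
1. *If all traces are good and $Z$ is finite, then there is a $Z$-ranking with bound $|Z|$.*
2. *If there is a $Z$-ranking, then every trace that visits $Z$ infinitely often is good.*

*Proof.* 1. On a path with more than $|Z|$ marked arcs, two of them start at the same vertex $(w,j,1)$. Between them the bit changes from $0$ to $1$, so priority $j$ occurs. This gives a cycle of steps with largest priority $j$, hence a trace that is not good.

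2. Suppose that the largest priority occurring infinitely often on such a trace is an odd number $j$. Then a suffix of the trace lifts to a path with infinitely many marked arcs, contradicting the ranking. ∎

## 4 An Algorithm for Global Constraints

We need two facts about a system $A\vec x=\vec b$ with $m$ equations, $k$ unknowns and integer entries of absolute value at most $a$. If it has a solution in $\mathbb N^k$, then

- it has one with entries at most $k(ma)^{2m+1}$ (Papadimitriou [21]);
- it has one with at most $2m\log_2(4ma)$ nonzero entries (Eisenbrand and Shmonin [10]).

Let $\theta$ be a conjunction of some of the constraints $\theta_q$, let $v\models\theta$, and put $J=\{e\mid0<v(e)<\infty\}$. If an atom has an infinite side, its truth value depends only on which entries of $v$ are infinite. The truth value of any other atom is enforced by one equation with slack variables $w,w'$:

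- $s+w=s'$ if $s\le s'$ is true;
- $s=s'+1+w$ if $s\le s'$ is false;
- $s+mw=s'+mw'+c$ for $s\equiv_m s'$, where $c$ is the residue of $s-s'$.

We call the resulting system $A\vec x=\vec b$ the *linearization* at $v$. It has at most $n$ equations and exponential entries, and its unknowns are $J$ and the slack variables. The restriction $v|_J$ extends to a solution. Replacing $v|_J$ by the $J$-part of any solution in $\mathbb N$ yields a vector satisfying $\theta$.

**Lemma 8 (Global counts).** *If $v\models\theta$, then there are a partition of the support of $v$ into sets $T_K,T_F,T_I$ and vectors $u,d$ such that*

1. *$u$ has the same support as $v$, both are infinite exactly on $T_I$, and they agree on $T_K$;*
2. *$d$ is finite and has support $T_F$;*
3. *the finite entries of $u$ and $d$ are exponential;*
4. *$u+\lambda d\models\theta$ for all $\lambda\in\mathbb N$.*

*Proof.* Linearize at $v$. Let $U$ be the set of unknowns that are positive in some solution of $A\vec x=0$ in $\mathbb N$. Put $T_F=J\cap U$ and $T_K=J\setminus U$, and let $T_I$ be the set of infinite entries.

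The unknowns in $T_K$ vanish on the recession cone of the polyhedron $\{\vec x\ge0\mid A\vec x=\vec b\}$. They are therefore bounded by their values at its vertices, which are exponential by Cramer's rule. So $v$ is exponential on $T_K$.

Now solve $A\vec x=\vec b$ subject to $\vec x=v$ on $T_K$ and $\vec x\ge1$ on $T_F$. Also solve $A\vec x=0$ subject to $\vec x\ge1$ on $U$ and $\vec x=0$ elsewhere. Both problems are solvable, the second by adding up solutions. After substituting and shifting unknowns, both have at most $n$ equations and exponential entries, so they have exponential solutions by [21]. The $J$-parts of these solutions define $u$ and $d$ on $J$. ∎

**Lemma 9 (Local counts).** *Let $v_0+v_1\models\theta$, where $v_0$ has finite exponential entries. Then $v_0+v_2\models\theta$ for some $v_2$ whose support has polynomial size and is contained in that of $v_1$. The finite entries of $v_2$ are exponential, and $v_2$ is infinite only where $v_1$ is.*

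*Proof.* For each infinite term, keep one infinite entry of $v_1$ that contributes to it, and set all other infinite entries to $0$. No term changes its value. Linearize, and move the contribution of $v_0$ to the right-hand side. This leaves a solvable system whose unknowns are the slack variables and the finite nonzero entries of $v_1$. Apply [10] to select polynomially many unknowns, and then [21] to bound their values. ∎

**Definition 10 (Outlines).** An *outline* specifies a set $\Gamma$, disjoint sets $T_K,T_F,T_I$ of types, and vectors $u,d$. The vector $u$ has support $T_K\cup T_F\cup T_I$ and is infinite exactly on $T_I$, and $d$ is finite with support $T_F$. The outline also specifies a set $K$, the *kernel*, and we put $N=|\Gamma|+|K|\cdot|Q|$.

A *colour* is a profile together with a number in $\{0,\dots,N\}$ for each triple $(q,j,b)$. It is *free* if its type is in $T_F\cup T_I$. Finally, the outline specifies

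- a number in $\{0,\dots,N\}$ for each triple $(g,j,b)$ with $g\in\Gamma$;
- a colour with type in $T_K$ for each element of $K$, such that each $t\in T_K$ occurs exactly $u(t)$ times.

In a Γ-graph, let $Z_K$ consist of the hubs and the positions at nodes with type in $T_K$. Let $Z_F$ consist of the positions at nodes with type in $T_F$. The numbers in the colours and at the hubs are meant to form a $Z_K$-ranking. If $K$ is exponential, there are only exponentially many colours, since a colour contains polynomially many numbers.

Let $\delta$ be $n$ plus the polynomial support bound of Lemma 9.

**Definition 11 (Stars).** A *star* describes the edges leaving one node. It consists of

- a colour, its *centre*;
- a set of labelled *kernel edges* to elements of $K$, with at most one counting edge to each;
- a list of at most $\delta$ *ports*.

A port consists of a label, a free colour and a multiplicity in $\mathbb N_\infty\setminus\{0\}$, and stands for that many edges to nodes of that colour. Multiplicity $\infty$ is allowed only if the type of the colour is in $T_I$.

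The star is *correct* if (C2) and (C3) hold at the centre, and (C1) and the conditions on a $Z_K$-ranking hold for the steps (S1), (S2) at the centre and the steps (S3), (S4) along its edges. The *shape* of a star consists of its centre and the list of labels and colours of its ports.

Correctness is well defined because the steps and monitor arcs along an edge, in either direction, depend only on its label and the profiles at its ends.

**Definition 12 (Admissible trees).** Let $\mathcal S$ be a set of stars with free centres. An *$\mathcal S$-tree* has nodes labelled by stars from $\mathcal S$. Each node has one child for each port, and the centre of that child is the colour of the port. We regard the tree as a Γ-graph with one edge per port, ignoring kernel edges. Steps of the kinds (S1), (S3) and (S4) between nodes with free colours are *inner*. The *inner monitor* is the $Z_F$-monitor of the inner steps. The tree is *admissible* if

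- **(A1)** every trace of inner steps is good;
- **(A2)** no forward-infinite or backward-infinite path in the inner monitor has infinitely many marked arcs.

**Algorithm 13.** On input $\chi$:

1. Guess an outline, a correct star for each element of $K$ with the colour of that element as its centre, and a set $\mathcal S$ of correct stars with free centres. All finite numbers, as well as $|\mathcal S|$, are exponential.
2. Check that $u+\lambda d\models\theta_\Gamma$ for all $\lambda\in\mathbb N$, and that $\chi$ is active in the centre of some guessed star.
3. Check that each type in $T_F\cup T_I$ is the type of a centre in $\mathcal S$, and that the colour of each port of a guessed star is a centre in $\mathcal S$.
4. Check that each centre in $\mathcal S$ is the centre at the root of an admissible $\mathcal S$-tree.

**Lemma 14.** *Algorithm 13 runs in nondeterministic exponential time. If Step 4 succeeds, its trees can be chosen to have only exponentially many distinct subtrees.*

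*Proof.* Steps 1 and 3 are immediate. In Step 2, each inequality has constant truth value once $\lambda$ exceeds an exponential threshold. The congruences are periodic in $\lambda$, with the product of the moduli as a common period. So it suffices to test exponentially many $\lambda$.

For Step 4 we use Vardi's theorem [25]. A two-way alternating parity automaton with $m$ states and $O(m)$ priorities on $\delta$-ary $\Sigma$-labelled trees can be converted into an equivalent nondeterministic parity tree automaton with $2^{(m\delta)^{O(1)}}$ states and polynomially many priorities. The conversion takes time polynomial in this bound and $|\Sigma|$.

Encode $\mathcal S$-trees as full $\delta$-ary trees, with a dummy letter for absent nodes. The letter of a node contains its star, the colour of its parent and the label of its incoming edge. The alphabet is exponential, and the letter of a node determines all inner steps that start or end there.

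A universal two-way automaton checks admissibility as follows. It visits every node. From there it follows all inner traces, using the priorities $\Omega$. It also follows all paths of the inner monitor forwards and backwards, requiring finitely many marked arcs. It stores only a triple $(q,j,b)$ and a constant number of bits, so it has polynomially many states.

Convert this automaton, and take its product with a deterministic safety automaton of exponential size that checks the root colour and the consistency of adjacent letters. Emptiness of the product is a parity game of exponential size with polynomially many priorities, which can be solved in exponential time. A positional winning strategy gives a tree with at most as many distinct subtrees as the product has states [12]. ∎

**Theorem 15.** *Satisfiability and finite satisfiability for the μ-calculus with cardinality constraints are NExpTime-complete.*

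*Proof.* The upper bound for satisfiability follows from Lemma 14 and Theorem 16 below. Finite satisfiability of $\chi$ is satisfiability of $\chi\wedge\mathrm{Fin}(\top)$.

Hardness holds already without fixpoints [24]. Let each state carry two $k$-bit coordinates and have, for each coordinate, a successor in which just that coordinate is incremented modulo $2^k$. The constraint $|\top|\le4^k$ then makes each pair of coordinates occur exactly once, and one can express the exponential torus tiling problem. ∎

## 5 Soundness and Completeness

**Theorem 16.** *Algorithm 13 has an accepting run iff $\chi$ is satisfiable.*

*Proof.* By Lemma 5, it suffices to relate accepting runs to witnesses whose census satisfies $\theta_\Gamma$. Lemma 17 extracts a run from such a witness. Lemma 19 constructs such a witness from a run, using the bound in Lemma 18. ∎

**Lemma 17 (Completeness).** *Every witness whose census satisfies $\theta_\Gamma$ yields an accepting run. If the witness is finite, the run has $T_I=\emptyset$.*

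*Proof.* Let $\mathcal G$ be the witness, and apply Lemma 8 to its census. Let $K$ be the set of nodes with type in $T_K$, which has exponential size. By Lemma 7, there is a $Z_K$-ranking with bound $N$. We use it to colour the nodes and to number the hubs, filling unused entries with $0$. This defines an outline.

We associate a star with each node $x$.

- For each active diamond, keep one edge with that label. It becomes a kernel edge or a port of multiplicity $1$, according to its target.
- Keep all counting edges into $K$. Let $v_0$ count them by label, and let $v_1$ count the other counting edges leaving $x$. By simplicity, the entries of $v_0$ are at most $|K|$. Apply Lemma 9 to the conjunction of the local constraints active at $x$, obtaining $v_2$.
- For each $e$ in the support of $v_2$, choose an edge labelled $e$ from $x$ to a node outside $K$, and turn it into a port of multiplicity $v_2(e)$. If $v_2(e)=\infty$, choose a target with type in $T_I$. This is possible because $\mathcal G$ is simple and has only finitely many nodes with type in $T_F$.

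The star satisfies (C2) and (C3) by construction. It satisfies the remaining conditions for correctness because each of its edges copies an edge of $\mathcal G$.

Guess these stars for the elements of $K$. Form $\mathcal S$ by choosing one star for each shape that occurs outside $K$. There are exponentially many shapes, and the checks in Steps 2 and 3 succeed.

For Step 4, let $x\notin K$. Unravel $\mathcal G$ from $x$ along the edges chosen for the ports, and label each node by the member of $\mathcal S$ with the appropriate shape. This gives an $\mathcal S$-tree with a homomorphism into $\mathcal G$, so (A1) holds. In $\mathcal G$, the set $Z_F$ is finite, so Lemma 7 provides a $Z_F$-ranking. Pulling it back bounds the number of marked arcs on finite paths of the inner monitor of the tree, which implies (A2). ∎

For the converse we need (A2) to give a uniform bound on regular trees. This is the part of the argument that follows [6]; we include a proof.

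**Lemma 18 (Boundedness).** *Consider a labelled tree with at most $s$ distinct subtrees and a set $E$ of size $m$. Let $D$ be a digraph on pairs of a node and an element of $E$, with some arcs marked. Assume that arcs join only equal or adjacent nodes, and that isomorphic subtrees carry the same arcs and marks.*

*If no forward-infinite or backward-infinite path has infinitely many marked arcs, then every finite path has at most $2sm(B+1)$ marked arcs, where $B=(3m)^{sm^2}$. If no arc leads from a child to its parent, we can take $B=m$.*

*Proof.* Call the number of marked arcs of a path its *weight*. Cycles have weight $0$, so it suffices to consider simple paths.

*Loops.* A *loop* at a node $x$ is a simple path that starts and ends at $x$ and stays in the subtree of $x$. Its *kind* consists of that subtree and its first and last elements of $E$. A loop visits $x$ at most $m$ times, so it consists of fewer than $m$ pieces. Each piece is either a single arc at $x$, or a downward arc followed by a loop at a child and an upward arc. In the absence of upward arcs, loops thus have weight at most $m$.

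In general, start with a loop and repeatedly pass to a heaviest loop among its pieces, until there is none. The weights $w_0\ge\dots\ge w_h$ satisfy $w_i\le mw_{i+1}+2m$ and $w_h\le m$.

Suppose that more than $sm^2$ distinct weights occur. Then two loops in the sequence have the same kind and different weights. The outer one has the form $\alpha\gamma\beta$, where $\gamma$ is the inner one and $\alpha$ or $\beta$ contains a marked arc. The path $\alpha$ stays in the subtree where it starts, and it ends at the root of an isomorphic subtree, in the same element of $E$. Hence copies of $\alpha$ concatenate to a forward-infinite path. Likewise, copies of $\beta$ concatenate to a backward-infinite path. One of the two contradicts the assumption. So at most $sm^2$ distinct weights occur, and $w_0\le(3m)^{sm^2}$.

*Arbitrary simple paths.* Let $x_0$ be the topmost node of the path, and let $x_0,\dots,x_h$ be the branch leading to its last node. From the first visit to $x_0$ onwards, the path has the form $\gamma_0e_1\gamma_1\cdots e_h\gamma_h$. Here $\gamma_i$ is a loop ending with the last visit to $x_i$, and each $e_i$ is a downward arc.

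Each of the blocks $\gamma_0e_1,\dots,\gamma_{h-1}e_h,\gamma_h$ has weight at most $B+1$. If more than $sm$ blocks had positive weight, two of them would start at isomorphic subtrees in the same element of $E$. The segment between these two starting points has positive weight and could be iterated as above. So this part of the path has weight at most $sm(B+1)$. Reversing all arcs gives the same bound for the part up to the last visit to $x_0$. ∎

**Lemma 19 (Soundness).** *Every accepting run yields a witness with census $u+\lambda d$ for some $\lambda\in\mathbb N$.*

*Proof.* For each centre $c$ in $\mathcal S$, choose an admissible tree $\mathcal T_c$ as in Lemma 14. Apply Lemma 18 to its inner monitor, with $E$ the set of triples $(q,j,b)$. We obtain a ranking $\sigma$ of the inner monitors of all these trees, with a common finite bound $N'$. The *refined colour* of a tree node consists of its colour and its $\sigma$-values. There are finitely many refined colours.

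*Folding.* Take the disjoint union of $K$ and the trees. Give every node the kernel edges of its star. For each port, add as many parallel edges as its multiplicity prescribes. For a tree node, these lead to the corresponding child. For an element of $K$, they lead to the root of $\mathcal T_c$, where $c$ is the colour of the port.

Among the nodes with type in $T_F$, choose one *representative* of each refined colour that occurs. Delete the other nodes with type in $T_F$, and redirect every edge into such a node to the representative of its refined colour. Call the result $\mathcal G$.

Every node of $\mathcal G$ still has the edges described by its correct star. Thus $\mathcal G$ is coherent, and its colours and the hub numbers form a $Z_K$-ranking. Redirection preserves labels and refined colours, so $\sigma$ is a ranking of the inner monitor of $\mathcal G$.

To see that $\mathcal G$ is good, consider a trace.

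- If it visits $Z_K$ infinitely often, it is good by Lemma 7.
- Otherwise it eventually consists of inner steps. If it visits $Z_F$ infinitely often, it is good by Lemma 7 applied to $\sigma$.
- Otherwise it eventually stays among nodes with type in $T_I$. All edges between such nodes are original tree edges, so the trace is good by (A1).

By Steps 2 and 3, $\chi$ is active somewhere in $\mathcal G$, and the types that occur are exactly those in $T_K\cup T_F\cup T_I$.

*Copying.* It remains to make the graph simple and to adjust its census. Let $M\ge1$ bound the sum of the finite multiplicities in each guessed star, and let $\lambda$ be $M$ times the number of representatives.

Keep one copy of each element of $K$, and take countably infinitely many copies of each node with type in $T_I$. Take at least $M$ copies of each representative, in such a way that each $t\in T_F$ has exactly $u(t)+\lambda d(t)$ copies in total. This is possible because $t$ occurs and $d(t)\ge1$.

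For each edge from $x$ to $y$ and each copy of $x$, draw an edge with the same label to some copy of $y$. The number of counting edges from $x$ to $y$ is at most one if $y\in K$, at most $M$ if $y$ is a representative, and countable otherwise. We can therefore give the counting edges leaving each copy pairwise distinct targets.

The new graph is simple and has census $u+\lambda d$. Each copy has the same outgoing labels as its original, with the same multiplicities, so (C2) and (C3) hold. The projection to $\mathcal G$ is a homomorphism, so (C1) holds and the graph is good. ∎

**Corollary 20 (Model size).** *A finitely satisfiable formula has a model of doubly exponential size. If no program occurs in it together with its converse, it has a model of exponential size.*

*Proof.* By Lemma 17, there is an accepting run with $T_I=\emptyset$. In the proof of Lemma 19, the number of representatives is at most the number of colours times $(N'+1)^{O(n^2)}$, and the size of the final graph exceeds this by at most an exponential factor. In Lemma 18, $s$ is exponential and $m$ is polynomial, so $N'$ is doubly exponential. Under the additional assumption, (S4) gives no steps from a child to its parent. Then $B=m$, and $N'$ is exponential. ∎

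**Corollary 21 (Spectra).** *For atoms $p_1,\dots,p_k$, the set of vectors $(|p_1|,\dots,|p_k|)$ realized by finite models of $\chi$ is effectively semilinear.*

*Proof.* Conjoin to $\chi$ a global modality with arguments $p_i,\neg p_i$ that forces the chosen sets to be exact, as in Example 3.1. In a witness whose census satisfies $\theta_\Gamma$, the types then determine these atoms.

Fix $\Gamma$ and a set $T$ of types. Let $V$ be the set of censuses with support $T$ of finite witnesses, without imposing $\theta_\Gamma$. The set $V$ is upward closed among finite vectors with support $T$, since we can add to a witness a copy of any node together with its outgoing edges.

Lemmas 14, 17 and 19 remain valid with an arbitrary constraint over $Y_G$ in place of $\theta_\Gamma$, if its length is counted in $n$. So we can decide whether $V$ contains a vector satisfying a given constraint. As long as $V$ has an element that is not above any element found so far, find one by enumeration. This process stops by Dickson's lemma, and it yields a Presburger definition of $V$.

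The required set is obtained by intersecting $V$ with $\theta_\Gamma$, taking the linear image that counts the atoms, and forming the union over $\Gamma$ and $T$. ∎

## 6 Mixing Local and Global Counts

In $\mathcal{ALCSCC}^{++}$, one constraint may contain both local and global counts, and satisfiability over finite structures is NExpTime-complete [2]. As observed there, such constraints make the universal relation available as a program. We show that fixpoints then define orders, and obtain undecidability in the spirit of known results on two-variable logics [14, 20].

**Theorem 22.** *It is undecidable whether a formula has a finite model in which every state has as many successors as there are states. This holds already without reversible programs, greatest fixpoints and nested fixpoints. In particular, $\mathcal{ALCSCC}^{++}$ with least fixpoints is undecidable.*

*Proof.* We reduce from the undecidable problem of whether a finite set of Wang tiles can tile some nonempty finite rectangle with a white border (see [11]).

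In the models under consideration, every state is a successor of every state. So each propositional formula $\beta$ over $C$ denotes a binary relation, with negation read as complement, and $\Box_\beta$ is its box. The formula $\mathsf A\Box_{\beta\wedge\neg\beta'}\bot$ expresses $\beta\subseteq\beta'$. The formula
$$\mathrm{Acyc}(\beta_1,\beta_2,\beta_3)=\mathsf A\,\mu X.\,\Box_{\beta_1}\Box_{\beta_2}\Box_{\beta_3}X$$
says that the composite of the three relations has no cycle.

*Orders.* Take programs $<$ and $>$, and write $\le$ for the complement of $>$ and $\ge$ for the complement of $<$. Require that $<$ and $>$ are disjoint, and require
$$\mathrm{Acyc}(\le,\le,<)\wedge\mathrm{Acyc}(\ge,\ge,>).$$
Then $<$ and $>$ are irreflexive, so $\le$ and $\ge$ are reflexive. If $x<y$ and $y\le x$, we get the cycle $y\le x\le x<y$. Hence $x<y$ implies $y>x$, and symmetrically $x>y$ implies $y<x$. It follows that $\le$ is total. It is also transitive, since $x\le y\le z$ and $x>z$ would give the cycle $x\le y\le z<x$. Thus $\le$ is a total preorder with strict part $<$, and $>$ is the converse of $<$. Conversely, every total preorder satisfies these requirements.

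Use two such pairs $<_i,>_i$ for $i=1,2$, and write $=_i$ for $\le_i\wedge\ge_i$. Numbering the classes of the two preorders gives each state two coordinates.

*The grid.* Take programs $s_1,s_2$, and require $s_i\subseteq(<_i\wedge=_{3-i})$ and $\mathrm{Acyc}(s_i,>_i,>_i)$. An $s_i$-edge that skips a class produces a cycle of the composite. If no class is skipped, the composite strictly decreases coordinate $i$ and is acyclic. So these requirements say exactly that $s_i$-edges increase coordinate $i$ by one and preserve the other coordinate.

Require also that the initial state is minimal in both preorders, and that every state which is not maximal for $\le_i$ has an $s_i$-successor. Then the coordinates that occur fill a rectangle.

*Tiles.* Using one atom per tile, require that each state carries exactly one tile, that states related by $=_1\wedge=_2$ carry the same tile, and that tiles match along $s_1$ and $s_2$. The four borders are defined by $\Box_{<_i}\bot$ and $\Box_{>_i}\bot$, and we require the corresponding sides to be white.

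A model now yields a tiling. Conversely, a tiled rectangle yields a model, with one further counting program interpreted as the universal relation. ∎

Adding $\mathrm{Fin}(\top)$ transfers the result to satisfiability over arbitrary structures.

## 7 Conclusion

Global Presburger constraints can be added to the μ-calculus over unrestricted Kripke structures at the complexity they already have without fixpoints: satisfiability and finite satisfiability are NExpTime-complete. This holds in the presence of nominals, with each program carrying either a converse or local Presburger constraints. The proof also gives bounds on finite model size and effectively semilinear spectra. Satisfiability becomes undecidable if converse and counting are allowed on the same program, or if local counts may be compared with global ones. Our constraints identify all infinite cardinalities, and we leave open the variant that distinguishes them.

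## References

1. F. Baader. A new description logic with set constraints and cardinality constraints on role successors. FroCoS 2017.
2. F. Baader, B. Bednarczyk, S. Rudolph. Satisfiability and query answering in description logics with global and local cardinality constraints. ECAI 2020. arXiv:2002.06072.
3. F. Baader, A. Ecke. Extending the description logic ALC with more expressive cardinality constraints on concepts. GCAI 2017.
4. E. Bárcenas, J. Lavalle. Global numerical constraints on trees. Log. Methods Comput. Sci. 10(2), 2014.
5. M. Benedikt, C.-H. Lu, A. Perry, T. Tan. Deciding two-variable logic with global and local Presburger quantification. arXiv:2610.39108, 2026.
6. M. Bojańczyk. Two-way alternating automata and finite models. ICALP 2002.
7. P. Bonatti, C. Lutz, A. Murano, M. Vardi. The complexity of enriched μ-calculi. Log. Methods Comput. Sci. 4(3), 2008.
8. P. Bonatti, A. Peron. On the undecidability of logics with converse, nominals, recursion and counting. Artif. Intell. 158, 2004.
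9. C. Cîrstea, C. Kupke, D. Pattinson. EXPTIME tableaux for the coalgebraic μ-calculus. Log. Methods Comput. Sci. 7(3), 2011.
10. F. Eisenbrand, G. Shmonin. Carathéodory bounds for integer cones. Oper. Res. Lett. 34, 2006.
11. P. van Emde Boas. The convenience of tilings. In *Complexity, Logic, and Recursion Theory*, Marcel Dekker, 1997.
12. E. A. Emerson, C. Jutla. Tree automata, mu-calculus and determinacy. FOCS 1991.
13. T. Gogacz, V. Gutiérrez-Basulto, Y. Ibáñez-García, F. Murlak, M. Ortiz, M. Šimkus. Ontology focusing: knowledge-enriched databases on demand. ECAI 2020. arXiv:1904.00195.
14. E. Grädel, M. Otto, E. Rosen. Undecidability results on two-variable logics. Arch. Math. Log. 38, 1999.
15. D. Hausmann, L. Schröder. Optimal satisfiability checking for arithmetic μ-calculi. FoSSaCS 2019. arXiv:1901.04893.
16. L. Herrmann, V. Peth, S. Rudolph. Decidable (ac)counting with Parikh and Muller: adding Presburger arithmetic to monadic second-order logic over tree-interpretable structures. CSL 2024. arXiv:2305.01962.
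17. D. Kozen. Results on the propositional μ-calculus. Theor. Comput. Sci. 27, 1983.
18. V. Kuncak, M. Rinard. Towards efficient satisfiability checking for Boolean algebra with Presburger arithmetic. CADE 2007.
19. O. Kupferman, U. Sattler, M. Vardi. The complexity of the graded μ-calculus. CADE 2002.
20. M. Otto. Two variable first-order logic over ordered domains. J. Symb. Log. 66, 2001.
21. C. Papadimitriou. On the complexity of integer programming. J. ACM 28, 1981.
22. U. Sattler, M. Vardi. The hybrid μ-calculus. IJCAR 2001.
23. R. Streett, E. A. Emerson. An automata theoretic decision procedure for the propositional mu-calculus. Inf. Comput. 81, 1989.
24. S. Tobies. The complexity of reasoning with cardinality restrictions and nominals in expressive description logics. J. Artif. Intell. Res. 12, 2000.
25. M. Vardi. Reasoning about the past with two-way automata. ICALP 1998.
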